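\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\DeclareMathOperator{\spn}{span}

\begin{document}

\begin{center}
{\huge Horosphere congruences of flat fronts}

\vspace{0.2in}

{\huge Les congruences d'horosph\`eres des fronts plats}

\vspace{0.4in}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
{\bf Abstract:} The characterization of flat fronts in hyperbolic space
among $\Omega$-surfaces is read off from one coefficient of a binary
quadratic form. Their Lie geometric deformation is reduced to a constant
rescaling.
\end{quote}

\vspace{0.1in}

\begin{quote}
{\bf R\'esum\'e:} La caract\'erisation des fronts plats de l'espace
hyperbolique parmi les surfaces $\Omega$ se lit sur un seul coefficient
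d'une forme quadratique binaire. Leur d\'eformation de Lie se ram\`ene
\`a la multiplication par une constante.
\end{quote}

\section{Introduction}

Burstall, Hertrich-Jeromin and Rossman \cite{bhr10} singled out the flat
fronts of hyperbolic space among Demoulin's $\Omega$-surfaces by a contact
condition: each of the two isothermic sphere congruences touches a fixed
sphere, and the fixed spheres do not touch each other.
We give a short proof of their theorem.
The area element defines a quadratic form on the pencil spanned by the two
tangent horospheres of a front.
Its mixed coefficient is the curvature form of the front and its zeros are
the curvature spheres, so that flatness and harmonic separation are the
same equation.
Isothermicity then says that two partial derivatives commute.

The proof in \cite{bhr10} integrates the Codazzi equations to a normal
form for the metric, constructs special lifts of the curvature spheres and
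extends the result across the singularities; the converse is a separate
cross ratio computation.
The generalization to linear Weingarten surfaces in \cite{bhr12} also works
with special lifts of the curvature spheres, see the account in
\cite[Sect 2]{hpp21}.
In \cite[Sect 6]{bhpr19} the result is recovered from a closed $1$-form,
by way of the middle potential of \cite{pe20} and its conserved quantities.
We need none of these constructions: one argument gives both implications,
at regular and singular points alike.

The two identities that we use have precedents.
The discrete analogue of \eqref{gauss}, in terms of mixed areas, is in
\cite[Sect 3.1]{dhs21}, following \cite[Sect 2]{bhr18}, and a smooth
relative underlies \cite[Prop 6.4]{bhpr19}.
The passage from Christoffel's equations to Moutard's in \eqref{moutard}
is classical, cf \cite[Sect 2]{bosu09} and \cite[Sect 3]{bhr18}.
The discrete arguments are the closest to ours, but there $\Omega$-nets are
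\emph{defined} by K\"onigs duality, and harmonic separation has no
counterpart.
What we add is the direct reading of the mixed area as the obstruction to
harmonic separation, which yields the smooth theorem with Demoulin's
definition.
We also show that the assumption made in the converse in \cite{bhr10},
that the isothermic spheres are never point spheres, is automatic away
from umbilics.

Section 2 contains the whole proof.
In Section 3 we derive the two deformation theorems of \cite{bhr10} from
the observation that the deformation multiplies the differential of one
horosphere congruence by a constant.

\section{Flat fronts as envelopes of horospheres}

We use the standard terminology, see \cite[Chap 4]{ce08}.
Oriented spheres are null lines in $\R^{4,2}$, they touch if they are
orthogonal, and contact elements are null $2$-planes.
A Legendre map is an immersion $f$ of a surface $M^2$ into the space of
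contact elements with $d\sigma\perp f$ for all sections $\sigma$ of $f$.
A nonzero $\sigma$ is a curvature sphere at a point if $d_X\sigma\in f$ for
some tangent vector $X\neq0$ there.
Every point has two curvature spheres, which coincide exactly at umbilics.
Sphere congruences $s^\pm$ that span $f$ separate the curvature spheres
\emph{harmonically} if the involution $xs^++ys^-\mapsto xs^+-ys^-$ takes
one curvature sphere to the other.
If, moreover, both $s^\pm$ are \emph{isothermic}, that is, have local
Moutard lifts, $s^\pm_{uv}\parallel s^\pm$, in curvature line coordinates
away from umbilics, then $f$ is an \emph{$\Omega$-surface}, see \cite{de11}.
A front is \emph{flat} if near each point one of its parallel fronts is a
flat immersion, see \cite{kuy04}.

Fix two spheres $q^\pm$ that do not touch, scaled so that $(q^+,q^-)=-2$,
and write $q^\pm=\fp\pm\fq$.
With $\fp$ as point sphere complex, $q^\pm$ are the two orientations of the
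infinity sphere of the hyperbolic space $H^3$ given by either sheet of
$\{|y|^2=-1\}$ in $\R^{3,1}=\{q^+,q^-\}^\perp$.
The Legendre lift $f=\spn\{\fq+\ff,\fp+\ft\}$ of a front $\ff$ in $H^3$ with
unit normal $\ft$ is spanned by the horosphere congruences
\begin{equation}\label{horo}
   \sigma^\pm=q^\pm+\ft\pm\ff,
\end{equation}
and these satisfy
\begin{equation}\label{norm}
   (\sigma^\pm,q^\pm)=0,\qquad(\sigma^\pm,q^\mp)=-2.
\end{equation}
Conversely, let a Legendre map $f$ be spanned by congruences
$s^\pm\perp q^\pm$.
They have unique lifts $\sigma^\pm$ satisfying \eqref{norm}, except where
$q^+$ or $q^-$ is orthogonal to $f$, hence contained in $f$.
Such points lie at infinity and are left out\footnote{If $s^\pm$ separate
the curvature spheres harmonically, these points are umbilics.
For let $\nu$ be a section of $f$ with $\nu(m)=q^-$, say.
Differentiating $(ds^-,\nu)=0$ gives
$(d_Ys^-,d_X\nu)=-(d_Xd_Ys^-,q^-)=0$ at $m$.
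If $m$ were not umbilic, $s^-$ would not be a curvature sphere, so $ds^-$
would map onto the Euclidean plane $f^\perp/f$.
Then $d_X\nu\in f$ for all $X$ which, as $f$ immerses, leaves no second
curvature sphere.}, as in \cite{bhr10}.
Now \eqref{norm} says that $\sigma^\pm-q^\pm\in\R^{3,1}$, so \eqref{horo}
defines maps $\ff,\ft$ into $\R^{3,1}$ with $f=\spn\{\fq+\ff,\fp+\ft\}$.
As $f$ is Legendre, $-|\ff|^2=|\ft|^2=1$, $\ft\perp\ff,d\ff$, and
$(\ff,\ft)$ immerses: $\ff$ is a front with unit normal $\ft$.

A point sphere complex makes $q^\pm$ the two orientations of one sphere
when the reflection in it swaps these spheres, that is, when it lies in
$\spn\{q^+,q^-\}$.
The unit timelike vectors of this plane are
$\pm\frac12(e^tq^++e^{-t}q^-)$.
Thus, apart from a common sign that does not affect the point spheres, our
only freedom is to rescale $q^\pm$ by $e^{\pm t}$.
By \eqref{norm}, this rescales $\sigma^\pm$, hence $\ft\pm\ff$, by
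$e^{\pm t}$.
It therefore produces the parallel front $\ff^t=\ff\cosh t+\ft\sinh t$,
with normal $\ft^t=\ff\sinh t+\ft\cosh t$.

It remains to decide when $\ff$ is flat.
Both $d\sigma^\pm=d\ft\pm d\ff$ take values in the Euclidean plane bundle
$W=\{q^\pm,\sigma^\pm\}^\perp$, which meets $f$ trivially.
Hence the curvature spheres $x\sigma^++y\sigma^-$ are the zeros of the
quadratic form
\begin{equation}\label{form}
   \det(x\,d\sigma^++y\,d\sigma^-)=a^+x^2+2b\,xy+a^-y^2,
\end{equation}
where determinants refer to any local frames of $TM$ and $W$.
If the zeros are $(x_i:y_i)$ then $b$ is a nonzero multiple of
$x_1y_2+x_2y_1$, so \emph{harmonic separation means $b=0$}.
On the other hand, evaluate \eqref{form} at
$(x,y)=\frac12(e^t,\pm e^{-t})$ and subtract:
\begin{equation}\label{gauss}
   b=\det d\ft^t-\det d\ff^t=K^t\det d\ff^t.
\end{equation}
The last equality holds where $\ff^t$ immerses: it is the Gauss equation
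for the intrinsic curvature $K^t$ of $\ff^t$.
At any given point $\ff^t$ immerses for all but at most two values of $t$,
since \eqref{form} has at most two zeros.
So \emph{flatness also means $b=0$}.

Finally, suppose that $b=0$.
Away from umbilics the zeros of \eqref{form} are real and distinct, hence
equal to $(\pm r^2:1)$ with the smooth function $r=(-a^-/a^+)^{1/4}>0$.
The curvature directions, that is, the kernels of
$d\sigma^-\pm r^2d\sigma^+$, are transversal line fields since $a^+\neq0$.
In any local coordinates along them,
\begin{equation}\label{chris}
   \sigma^-_u=-r^2\sigma^+_u,\qquad\sigma^-_v=r^2\sigma^+_v,
\end{equation}
and $\sigma^-_{uv}=\sigma^-_{vu}$ reads
\begin{equation}\label{moutard}
   0=(r^2\sigma^+_u)_v+(r^2\sigma^+_v)_u
    =2r\,\{(r\sigma^+)_{uv}-r_{uv}\,\sigma^+\}.
\end{equation}
Thus $r\sigma^+$ is a Moutard lift.
So is $r^{-1}\sigma^-$, since \eqref{chris} is symmetric under
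$(\sigma^\pm,r)\mapsto(\sigma^\mp,r^{-1})$.
This establishes the main theorem of \cite{bhr10}:

\begin{theorem}
A Legendre map projects to a flat front in hyperbolic space if and only if
it is an $\Omega$-surface with isothermic sphere congruences $s^\pm$ that
touch fixed spheres $q^\pm$, respectively, where $(q^+,q^-)\neq0$.
In this case $q^\pm$ are the infinity sphere of the hyperbolic space with
its two orientations, and they determine the point sphere complex and the
front up to parallel transformation.
\end{theorem}

\section{Deformation of the horosphere congruences}

Let $\ff$ be a flat front on a simply connected $M^2$, and let bivectors
act by $(\xi\wedge\eta)y=(\xi,y)\eta-(\eta,y)\xi$.
The Calapso transformations of the isothermic sphere congruences are the
$O(4,2)$-valued solutions of $dT=\lambda T\tau$, $\lambda\in\R$, for
$\tau=\tau^\pm:=s^\pm\wedge\star ds^\pm$.
Here $s^\pm=r^{\pm1}\sigma^\pm$ are the Moutard lifts, $\star du=du$ and
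$\star dv=-dv$.
The Lie geometric deformation of $f$ is $Tf$ for
$\tau=\frac12(\tau^++\tau^-)$, see \cite[Sect 3]{bhr10} and \cite{muni06}.

By \eqref{chris},
$$
   \tau^\pm=-\sigma^\pm\wedge d\sigma^\mp,
$$
which defines $\tau^\pm$ on all of $M^2$, umbilics included.
These forms are closed: in any coordinates,
$-d\tau^\pm(\partial_u,\partial_v)
 =\sigma^+_u\wedge\sigma^-_v+\sigma^-_u\wedge\sigma^+_v$
is a multiple of $b=0$.
Also
$\tau^+(X)\tau^+(Y)y=-(\sigma^+,y)(d_X\sigma^-,d_Y\sigma^-)\,\sigma^+$
is symmetric in $X$ and $Y$.
Hence $dT=\lambda T\tau^+$ is integrable.
We work with its solution $T$, as all three choices of $\tau$ give the same
surface\footnote{This is the gauge transformation of \cite{bhr10}.
With $\beta=\sigma^+\wedge\sigma^-$ we have $d\beta=\tau^--\tau^+$ and
$\beta^2=\beta\tau^\pm=\tau^\pm\beta=0$.
So $T(1+k\lambda\beta)$ is orthogonal and solves the equation for
$\tau=(1-k)\tau^++k\tau^-$, for any constant $k$.
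It agrees with $T$ on $f$ because $\beta f=0$.} $Tf$.

We have $d(Ty)=T(dy+\lambda\tau^+y)$, where $\tau^+$ annihilates
$\sigma^\pm$ and $q^+$, while $\tau^+q^-=2\,d\sigma^-$.
Therefore, if $c:=1-2\lambda\neq0$,
$$
   \hat q^+:=Tq^+
      \quad\text{and}\quad
   \hat q^-:=c^{-1}T(q^--2\lambda\sigma^-)
$$
are constant null vectors with $(\hat q^+,\hat q^-)=-2$; they correspond to
the conserved quantities of \cite{bhr10}.
We choose the initial value of $T$ so that $\hat q^\pm=q^\pm$.
The sections $\hat\sigma^+:=c\,T\sigma^+$ and $\hat\sigma^-:=T\sigma^-$ of
$Tf$ then satisfy \eqref{norm}, and
\begin{equation}\label{scale}
   \hat W=TW,\qquad
   d\hat\sigma^+=c\,Td\sigma^+,\qquad
   d\hat\sigma^-=Td\sigma^-.
\end{equation}
So $Tf$ is a Legendre map with $\hat b=c\,b=0$, and Section 2 gives:

\begin{theorem}
For every $\lambda\neq\frac12$, the Lie geometric deformation takes a flat
front in hyperbolic space to another such front.
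\end{theorem}

The value $\lambda=\frac12$, at which the two fixed spheres come into
contact, is excluded in \cite{bhr10} as well.

Now consider the hyperbolic Gauss maps, spanned by
$g^\pm=\ft\pm\ff=\sigma^\pm-q^\pm$.
A local orthonormal frame $(e_1,e_2)$ of $W$ gives a frame
$(e_1,e_2,g^+,g^-)$ for this map into the symmetric space of point pairs
in $S^2$.
As $(dg^+,g^-)=0$, its Maurer--Cartan form splits as $\Phi_0+\Phi_1$, with
isotropy part $\Phi_0$ given by $(de_1,e_2)$ and tangential part $\Phi_1$
given by the forms $(dg^\pm,e_i)$.
The map is a \emph{curved flat}, or Darboux pair, if $\Phi_0+\mu\Phi_1$ is
integrable for all $\mu$; the integrals then frame its \emph{associated
family}, see \cite{fepe96} and \cite[\S3.3.3, \S5.5.20]{imdg}.

For the deformed front take $\hat e_i=Te_i$.
Since $\tau^+e_1\parallel\sigma^+\perp e_2$, we have
$(d\hat e_1,\hat e_2)=(de_1,e_2)$.
By \eqref{scale}, $(dg^+,e_i)$ is multiplied by $c$ and $(dg^-,e_i)$ is
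unchanged.
Consequently, for $\mu^2=c$, the frame\footnote{If $\lambda>\frac12$ then
$\mu$ is imaginary, but the last two vectors of the frame still represent
the real points $\hat g^\pm$ of $S^2$.}
$$
   (\hat e_1,\ \hat e_2,\ \mu^{-1}\hat g^+,\ \mu\,\hat g^-)
$$
has Maurer--Cartan form $\Phi_0+\mu\Phi_1$.
In particular this form is integrable for all $\mu>0$, hence for all $\mu$,
the integrability condition being polynomial in $\mu$.
We conclude:

\begin{theorem}
The hyperbolic Gauss maps of a flat front form a curved flat in the space
of point pairs in $S^2$.
For $\lambda\neq\frac12$, the hyperbolic Gauss maps of the deformed front
form the member of its associated family with parameter
$\sqrt{1-2\lambda}$.
\end{theorem}

\begin{thebibliography}{99}

\bibitem{bosu09}
A Bobenko, Yu Suris:
\emph{Discrete Koenigs nets and discrete isothermic surfaces};
arXiv:0709.3408.

\bibitem{bhr10}
F Burstall, U Hertrich-Jeromin, W Rossman:
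\emph{Lie geometry of flat fronts in hyperbolic space};
C R Math 348 (2010) 661--664; arXiv:1005.4099.

\bibitem{bhr12}
F Burstall, U Hertrich-Jeromin, W Rossman:
\emph{Lie geometry of linear Weingarten surfaces};
C R Math 350 (2012) 413--416.

\bibitem{bhr18}
F Burstall, U Hertrich-Jeromin, W Rossman:
\emph{Discrete linear Weingarten surfaces};
Nagoya Math J 231 (2018) 55--88; arXiv:1406.1293.

\bibitem{bhpr19}
F Burstall, U Hertrich-Jeromin, M Pember, W Rossman:
\emph{Polynomial conserved quantities of Lie applicable surfaces};
Manuscripta Math 158 (2019) 505--546; arXiv:1707.01713.

\bibitem{ce08}
T Cecil:
\emph{Lie sphere geometry};
2nd ed, Springer, New York (2008).

\bibitem{de11}
A Demoulin:
\emph{Sur les surfaces $R$ et les surfaces $\Omega$} and
\emph{Sur les surfaces $\Omega$};
C R Acad Sci Paris 153 (1911) 590--593, 705--707 and 927--929.

\bibitem{dhs21}
J Dubois, U Hertrich-Jeromin, G Szewieczek:
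\emph{Notes on flat fronts in hyperbolic space};
arXiv:2106.01168.

\bibitem{fepe96}
D Ferus, F Pedit:
\emph{Curved flats in symmetric spaces};
Manuscripta Math 91 (1996) 445--454.

\bibitem{imdg}
U Hertrich-Jeromin:
\emph{Introduction to M\"obius differential geometry};
Cambridge Univ Press, Cambridge (2003).

\bibitem{hpp21}
U Hertrich-Jeromin, M Pember, D Polly:
\emph{Channel linear Weingarten surfaces in space forms};
arXiv:2105.00702.

\bibitem{kuy04}
M Kokubu, M Umehara, K Yamada:
\emph{Flat fronts in hyperbolic $3$-space};
Pacific J Math 216 (2004) 149--175.

\bibitem{muni06}
E Musso, L Nicolodi:
\emph{Deformation and applicability of surfaces in Lie sphere geometry};
Tohoku Math J 58 (2006) 161--187.

\bibitem{pe20}
M Pember:
\emph{Lie applicable surfaces};
Comm Anal Geom 28 (2020) 1407--1450; arXiv:1606.07205.

\end{thebibliography}

\end{document}
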